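\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\dd}{\partial}
\newcommand{\vf}{\varphi}
\newcommand{\susp}{{\mathsf\Sigma}}
\newcommand{\hch}[2]{\operatorname{HH}_{#1}(S\vert K;#2)}
\newcommand{\hcoh}[2]{\operatorname{HH}^{#1}(S\vert K;#2)}
\DeclareMathOperator{\hh}{H}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
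\newtheorem*{Corollary}{Corollary}
\newtheorem*{itheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{chunk}[theorem]{}

\begin{document}

\title[Long gaps in Hochschild cohomology]
{Long gaps in Hochschild cohomology of commutative algebras
occur only in low degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a commutative algebra, flat and essentially of finite type over a
noetherian ring $K$, and let $M$ be a finite $S$-module.  It is shown that $S$
is smooth along the support of $M$ if $\hcoh nM$ vanishes in two degrees of
different parity beyond an explicit bound.  Below that bound non-smooth
algebras can have arbitrarily long gaps, whose greatest length is determined
when the fibers are Cohen--Macaulay.  This answers a question of Avramov and
Iyengar.  Over a field of characteristic zero parity plays no role in high
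degrees: at a singular point in the support of $M$, only finitely many
Hochschild homology or cohomology modules vanish.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a commutative noetherian ring and $S$ a commutative $K$-algebra that
is flat and essentially of finite type.  For an $S$-module $M$ we set
\[
\hch nM=\Tor_n^{S\otimes_KS}(S,M)\quad\text{and}\quad
\hcoh nM=\Ext^n_{S\otimes_KS}(S,M).
\]
The first module is computed by Hochschild's complex, and so is the second when
$S$ is projective over $K$.

Avramov and Iyengar \cite{AI} proved that if $S$ is projective over $K$ and
$M$ is finite with $M_\fq\ne0$, then $S_\fq$ is smooth as soon as
$\hcoh nM_\fq$ vanishes on two intervals of $\dim M_\fq+1$ non-negative
integers each, whose initial points have different parity.  They asked whether
shorter intervals suffice.  The answer is contained in the theorem below and in
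the examples that accompany it.

\begin{itheorem}
Let $K$ be a commutative noetherian ring and $S$ a flat commutative $K$-algebra
essentially of finite type.  Let $\fq$ be a prime ideal of $S$ and $M$ a finite
$S$-module with $M_\fq\ne0$.  Set $g=\depth M_\fq$ and $d=\dim M_\fq$, and let
$h$ be the relative dimension of $S$ over $K$ at $\fq$.  The following
conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] The $K$-algebra $S_\fq$ is smooth.
\item[\rm(ii)] $\hcoh tM_\fq=0=\hcoh uM_\fq$ for some $t,u>h+g$ of different
parity.  {\rm(}When $g=0$ one may allow all $t,u\ge0$.{\rm)}
\item[\rm(iii)] $\hcoh nM_\fq=0$ for $\max\{2,g+1\}$ consecutive integers
$n\ge0$.
\end{enumerate}
If the fiber at $\fq$ is Cohen--Macaulay, they are equivalent to
\begin{enumerate}
\item[\rm(iv)] $\hcoh nM_\fq=0$ for $\max\{2,d-1\}$ consecutive integers
$n\ge0$.
\end{enumerate}
If $K$ is a field of characteristic zero, they are equivalent to each of
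\begin{enumerate}
\item[\rm(v$^*$)] $\hcoh nM_\fq=0$ for infinitely many $n\ge0$.
\item[\rm(v$_*$)] $\hch nM_\fq=0$ for infinitely many $n\ge0$.
\end{enumerate}
\end{itheorem}

Here, with $\fq'$ denoting the contraction of $\fq$ to $K$, the \emph{fiber} at
$\fq$ is the local ring $S_\fq/\fq'S_\fq$.  The \emph{relative dimension}
$h=h(\fq)$ is the sum of its Krull dimension and the transcendence degree of
$k(\fq)$ over $k(\fq')$.

In view of the situation in homology, one would hope for (ii) with no lower
bound on $t$ and $u$.  That statement is false.  For each $d\ge2$, Example
\ref{ex:axes} gives a non-smooth algebra, free over a polynomial ring $K$, with
Cohen--Macaulay fiber, $h=1$, and $g=d$, for which
\[
\hcoh nM=0\quad\text{when}\quad 2\le n\le d-1\quad\text{or}\quad n=d+1.
\]
Thus \emph{the number in {\rm(iv)} is the least possible for every $d\ge2$},
and the number in (iii) cannot be lowered by more than two.  Example
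\ref{ex:cone} shows that gaps of unbounded length occur even for $M=S$.

For affine algebras the theorem has the following consequence.

\begin{Corollary}
Let $S$ be a finitely generated commutative algebra over a field $K$, and assume
it is not smooth.  The integers $n>2\dim S$ with $\hcoh nS=0$ all have the same
parity.  If $K$ has characteristic zero, then $\hcoh nS\ne0$ and
$\hch nS\ne0$ for all sufficiently large $n$.
\end{Corollary}

\begin{proof}
Apply the theorem at a non-smooth prime; there $h$ and $g$ are at most $\dim S$.
\end{proof}

\noindent{\bf Antecedents.}\,\
By the theorem of Hochschild, Kostant, and Rosenberg \cite{HKR}, in the form
recalled in \ref{smooth}, condition (i) implies all the others.

\medskip

\noindent\emph{Homological criteria}.
For $M=S$, smoothness was deduced from the vanishing of two homology modules of
different parity by Avramov and Vigu\'e-Poirrier \cite{AV} over fields, in
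\cite{BACH} over fields of characteristic zero, and by Rodicio \cite{Ro} over
noetherian rings.  Coefficients were introduced in \cite{AI}.  These results
leave open the possibility that every second module vanishes, as can happen
when $K$ is not a field.  Condition (v$_*$) excludes it over fields of
characteristic zero.  For the special cases of complete intersections and of
graded algebras, with $M=S$, see \cite{MR} and \cite{VP}.

\medskip

\noindent\emph{Cohomological criteria}.
Blanco and Majadas treated Gorenstein algebras and, with Rodicio, complete
intersections; see the introduction to \cite{AI}.  The strongest general result
known to us is the one from \cite{AI} quoted above.  It follows from (iii) when
$d\ge1$ and from (ii) when $d=0$.

\medskip

\noindent\emph{Methods}.
The cycles used in Section \ref{sec:gaps} come from \cite{AV,Ro,AI}; what is
added is their extension to maps from Koszul complexes.  The map studied in
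Section \ref{sec:cm} is a relative version of one that appears in work on stable
cohomology \cite{Ma,AVe}.  Section \ref{sec:zero} adapts the classical proof of
the rigidity of Koszul homology to modules over a Weyl algebra.

\medskip

\noindent{\bf Conventions.}\,\
Rings are commutative, except for the rings of operators in Section
\ref{sec:zero}.  Finite means finitely generated.  The hypotheses on $K\to S$
made above remain in force.  A prime $\fp$ of $S$ is called \emph{smooth} if
$S_\fp$ is smooth over $K$.

\section{The Hochschild complex}

This section collects the known facts that we need.  Hochschild (co)homology
commutes with localization in $S$.  For this reason, in Sections 1 through 4 we
assume that $(S,\fm,k)$ is local.

Let $R$ be the localization of $S\otimes_KS$ at the preimage of $\fm$ under the
product map, and $\vf\colon R\to S$ the induced surjection.  We view $R$ as a
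flat $S$-algebra through $s\mapsto s\otimes1$; this map is a section of $\vf$.
Set $h=h(\fm)$ and let $c$ be the minimal number of generators of
$\Omega_{S|K}$, which is also that of $\Ker\vf$.

\begin{chunk}\label{fiber}
The ring $R_0=R\otimes_Sk$ is the local ring of $k\otimes_KS$ at a rational
point.  It has dimension $h$ and embedding dimension $c$.  It is regular if and
only if $S$ is smooth, and Cohen--Macaulay if and only if the fiber at $\fm$ is.
In particular, $h<c$ when $S$ is not smooth.

The non-smooth primes form a closed subset of $\Spec S$, and $h(\fp)\le h$ for
every $\fp$.  If the fiber at $\fm$ is Cohen--Macaulay, then so is the fiber at
every $\fp$, and $h(\fp)=h$.  See \cite[\S\S12.1, 13.1, 17.5]{EGA}.
\end{chunk}

\begin{chunk}\label{smooth}
Let $G$ be a minimal free resolution of $S$ over $R$ and set $X=S\otimes_RG$.
This is a complex of finite free $S$-modules with $\dd(X)\subseteq\fm X$, and
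\[
\hch nM=\hh_n(X\otimes_SM),\qquad \hcoh nM=\hh^n(\Hom_S(X,M)).
\]
A prime $\fp$ is smooth if and only if $\Ker\vf$ is generated at
$\vf^{-1}(\fp)$ by a regular sequence, necessarily of length $h(\fp)$; see
\cite[(5.2)]{AI}.  In that case $X_\fp$ is homotopy equivalent to the exterior
algebra on a free module of rank $h(\fp)$ placed in degree one, with zero
differential.  Hence $\hch nM_\fp$ and $\hcoh nM_\fp$ are direct sums of
$\binom{h(\fp)}n$ copies of $M_\fp$.
\end{chunk}

\begin{chunk}\label{cycles}
If $S$ is not smooth, then for each $m$ in the set
\[
\Lambda=\{0,1,\dots,c\}\cup\{c+2j\mid j\ge1\}
\]
the module $X_m$ contains a cycle that is not in $\fm X_m$.

Indeed, as $\vf$ has a section, its acyclic closure is a minimal resolution, by a
theorem of Avramov and Rahbar-Rochandel; see \cite[(2.5)]{Le} and
\cite[(1.3)]{AI}.  The acyclic closure has exterior variables $x_1,\dots,x_c$ of
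degree one.  Since $\Ker\vf$ is not generated by a regular sequence, it also has
a divided power variable $y$ of degree two.  In $X$ one has $\dd(x_i)=0$ and
$\dd(y)\in\sum Sx_i$, so the basis elements $x_1\cdots x_m$ and
$x_1\cdots x_cy^{(j)}$ are cycles.
\end{chunk}

\section{Location of gaps}\label{sec:gaps}

Here we show that, apart from one parity class, cohomology can vanish only in an
interval whose length is the depth of $M$.

\begin{theorem}\label{thm:window}
Assume $S$ is not smooth.  Let $M\ne0$ be a finite $S$-module of depth $g$, such
that $\depth M_\fp\ge g$ for every non-smooth $\fp\in\Supp M$.  Let $r$ be the
largest value of $h(\fp)$ at a smooth prime $\fp\in\Supp M$, with $r=-1$ if there
is none.

One then has $r\le h<c$, and $\hcoh nM\ne0$ in each of the following cases:
\[
0\le n\le r\,;\qquad r+g<n\le c+g\,;\qquad n=c+g+2j\ \text{ with }\ j\ge0.
\]
\end{theorem}

The proof uses a standard observation.

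\begin{lemma}\label{lem:koszul}
Let $(Q,\fm,k)$ be a local ring, $M\ne0$ a finite $Q$-module of depth $g$, and
$E$ the Koszul complex on an $M$-regular sequence $a_1,\dots,a_g$ in $\fm$.  The
augmentation $E\to k$ induces a non-zero map
$\Ext^g_Q(k,M)\to\hh^g(\Hom_Q(E,M))$.
\end{lemma}

\begin{proof}
Let $C$ be the cone of the augmentation.  Its homology lies in positive degrees
and is annihilated by $a_1,\dots,a_g$.  Therefore $\Ext^i_Q(\hh_j(C),M)=0$ for
$i<g$ and all $j$, whence $\Ext^g_Q(C,M)=0$.  The map in question is thus
injective, and its source is not zero.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{thm:window}}]
The inequalities come from \ref{fiber}, and the case $0\le n\le r$ from
\ref{smooth}.  In the other cases $n=m+g$ with $m\in\Lambda$ and $m>r$.

Set $Q=S/\operatorname{ann}M$ and $X'=Q\otimes_SX$.  By \ref{cycles}, there is a
cycle $\omega\in X'_m$ outside $\fm X'_m$.  Let $\fa\subseteq Q$ be an ideal
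defining the non-smooth locus in $\Spec Q=\Supp M$.  The length of the maximal
$M$-regular sequences in $\fa$ is the least value of $\depth M_\fp$ for
$\fp\supseteq\fa$, which is $g$.

For $0\le i\le g$ we construct an $M$-regular sequence $a_1,\dots,a_i$ in $\fa$
and a morphism of complexes
\[
\alpha_i\colon\susp^mE_{(i)}\longrightarrow X'
\quad\text{with}\quad\alpha_i(1)=\omega,
\]
where $E_{(i)}$ is the Koszul complex over $Q$ on that sequence.  For $i=0$ use
$\omega$.  Suppose $\alpha_i$ is given and $i<g$.  The homotopy classes of
morphisms $\susp^mE_{(i)}\to X'$ form a finite $Q$-module, whose formation
commutes with localization.  If $\fp\not\supseteq\fa$, then by \ref{smooth} the
complex $X'_\fp$ is homotopy equivalent to one concentrated in degrees at most
$r$.  As $m>r$, the module of homotopy classes vanishes at $\fp$.  Hence it is
annihilated by a power of $\fa$.  Choose an element of $\fa$ that is regular on
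$M/(a_1,\dots,a_i)M$, and let $a_{i+1}$ be a power of it for which
$a_{i+1}\alpha_i$ is null-homotopic.  A null-homotopy extends $\alpha_i$ to the
cone of multiplication by $a_{i+1}$, that is, to $\susp^mE_{(i+1)}$.

Since $\dd(X')\subseteq\fm X'$, there is a morphism $\beta\colon X'\to\susp^mk$
with $\beta(\omega)=1$.  The composition $\beta\alpha_g$ is the shifted
augmentation of $E_{(g)}$.  The non-zero map of Lemma \ref{lem:koszul} therefore
factors as
\[
\Ext^g_Q(k,M)\longrightarrow\hh^{m+g}(\Hom_Q(X',M))
\longrightarrow\hh^g(\Hom_Q(E_{(g)},M)).
\]
The module in the middle is $\hcoh{m+g}M$.
\end{proof}

\begin{corollary}\label{cor:window}
In the situation of the theorem, if $\hcoh nM$ vanishes on an interval of two or
more non-negative integers, then that interval lies in $[r+1,r+g]$.
\end{corollary}

\begin{proof}
If $n\ge0$ is outside $[r+1,r+g]$ and $\hcoh nM=0$, then $n-c-g$ is positive and
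odd.  Cohomology is then non-zero in degrees $n-1$ and $n+1$.
\end{proof}

\section{Cohen--Macaulay fibers}\label{sec:cm}

When the fiber is Cohen--Macaulay we can also find cohomology inside the interval
left open by Theorem \ref{thm:window}.

\begin{theorem}\label{thm:cm}
Assume $S$ is not smooth and its fiber at $\fm$ is Cohen--Macaulay.  Let $M$ be a
finite $S$-module of dimension $d$ and depth $g\ge2$, such that every
$\fp\ne\fm$ in $\Supp M$ is smooth.
\begin{enumerate}[\quad\rm(1)]
\item One has $\hcoh nM\ne0$ for some $n$ with $h<n<h+d$.
\item If $g=d$, then $\hcoh{h+d-1}M\ne0$.
\end{enumerate}
\end{theorem}

We keep these hypotheses for the rest of the section.  The map $R\otimes_SM\to M$
induces a morphism of complexes of $S$-modules
\[
\phi\colon D=\Hom_R(G,R\otimes_SM)\longrightarrow\Hom_R(G,M)=F.
\]
Both complexes have finite cohomology modules, and $\hh^n(F)=\hcoh nM$.  We
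examine $\phi$ first at $\fm$ and then on $U=\Spec S\setminus\{\fm\}$.

\begin{lemma}\label{lem:zero}
One has $\Ext^n_S(k,D)=0$ for $n<h+g$, and $\Ext^n_S(k,\phi)=0$ for all $n$.
\end{lemma}

\begin{proof}
Set $G^*=\Hom_R(G,R)$ and $X^*=\Hom_R(G,S)$.  These are complexes of flat
$S$-modules in non-negative cohomological degrees, and $\phi$ is obtained by
tensoring $G^*\to X^*$ with $M$.  Let $P$ be a resolution of $k$ by finite free
$S$-modules.  Then
\[
\Hom_S(P,D)\cong G^*\otimes_S\Hom_S(P,M),
\]
and similarly for $F$.  If $J$ is a minimal injective resolution of $M$, there are
quasiisomorphisms
\[
\Hom_S(P,M)\longrightarrow\Hom_S(P,J)\longleftarrow\Hom_S(k,J)=\Ext_S(k,M).
\]
Tensoring with $G^*$ or $X^*$ preserves them, as all the double complexes lie in
the first quadrant.  By flatness, $G\otimes_Sk$ is a minimal free resolution of
$k$ over $R_0$.  Thus $\Ext_S(k,\phi)$ is identified with
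\[
\varepsilon\otimes1\colon\Ext_{R_0}(k,R_0)\otimes_k\Ext_S(k,M)\longrightarrow
\Ext_{R_0}(k,k)\otimes_k\Ext_S(k,M),
\]
where $\varepsilon$ is induced by $R_0\to k$.  The first assertion follows, since
$R_0$ has depth $h$.

A cocycle with non-zero image under $\varepsilon$ gives a surjection from a syzygy
of $k$ onto $R_0$.  By a theorem of Dutta \cite[(1.3)]{Du}, a local ring is
regular if some syzygy of its residue field has a non-zero free summand.  As $R_0$
is not regular, $\varepsilon=0$.
\end{proof}

\begin{chunk}\label{punctured}
Let $\fp\ne\fm$ be in $\Supp M$.  At $\vf^{-1}(\fp)$ the complex $G$ is homotopy
equivalent to the Koszul complex on a regular sequence of length $h$.  That
complex is a flat resolution of $S_\fp$ over $S_\fp$, so it stays acyclic after
tensoring with $M_\fp$.  Its self-duality gives $\hh^n(D)_\fp=0$ for $n\ne h$.
Moreover, $\hh^n(F)_\fp=0$ for $n>h$, and $\hh^h(\phi)_\fp$ is an isomorphism
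between two copies of $M_\fp$.

Consequently, the composition $D\to F\to\tau^{\ge h}F$ is a quasiisomorphism on
$U$.  In particular, the maps $\hh^n(U,D)\to\hh^n(U,F)$ of hypercohomology modules
are injective.
\end{chunk}

\begin{chunk}\label{local}
For each complex $C$ with $\hh^n(C)=0$ for $n\ll0$ there is a natural exact
sequence
\[
\hh^n(C)\longrightarrow\hh^n(U,C)\xrightarrow{\ \delta\ }\hh^{n+1}_\fm(C),
\]
and there are natural maps $\iota\colon\Ext^n_S(k,C)\to\hh^n_\fm(C)$.  If
$\Ext^n_S(k,C)=0$ for $n<s$, then $\hh^n_\fm(C)=0$ for $n<s$, and $\iota$ identifies
$\Ext^s_S(k,C)$ with the socle of $\hh^s_\fm(C)$.
\end{chunk}

\begin{proof}[Proof of Theorem \emph{\ref{thm:cm}}]
To prove $\hh^n(F)\ne0$ it suffices to find
\begin{equation}\tag{$*$}
0\ne\eta\in\hh^n(U,D)\quad\text{with}\quad
\delta(\eta)\in\iota\big(\Ext^{n+1}_S(k,D)\big).
\end{equation}
Indeed, $\phi(\eta)\ne0$ by \ref{punctured}, and $\delta\phi(\eta)=0$ by Lemma
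\ref{lem:zero}, so $\phi(\eta)$ comes from $\hh^n(F)$.

Set $Y=\hh^h(D)$.  By \ref{punctured}, this module has dimension $d$, and
$\hh^n(D)$ has finite length for $n\ne h$.  If the least $n$ with $\hh^n(D)\ne0$
were smaller than $h$, then $\Ext^n_S(k,D)$ would be non-zero, contrary to Lemma
\ref{lem:zero}.  So in the derived category there is a morphism
$\susp^{-h}Y\to D$ whose cone has cohomology of finite length, in degrees greater
than $h$.  It induces isomorphisms $\hh^i(U,Y)\cong\hh^{h+i}(U,D)$ for all $i$, and
injections $\hh^i_\fm(Y)\to\hh^{h+i}_\fm(D)$ for $i\le1$.  The targets of these
injections vanish because $g\ge2$.  Thus $s=\depth Y$ satisfies $2\le s\le d$.

(1) Take $0\ne\xi\in\Ext^s_S(k,Y)$.  Then $\iota(\xi)$ is a non-zero element of
$\hh^s_\fm(Y)$, and $\delta$ maps $\hh^{s-1}(U,Y)$ isomorphically onto that module.
Let $\eta\in\hh^{h+s-1}(U,D)$ be the element corresponding to $\iota(\xi)$.  By
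naturality it satisfies $(*)$ with $n=h+s-1$.

(2) The module $\hh^{h+d-1}(U,D)\cong\hh^d_\fm(Y)$ is non-zero and artinian.  Let
$\eta$ be a non-zero element of its socle.  Then $\delta(\eta)$ lies in the socle of
$\hh^{h+d}_\fm(D)$.  As $g=d$, this socle is the image of $\iota$, by Lemma
\ref{lem:zero} and \ref{local}.  So $(*)$ holds with $n=h+d-1$.
\end{proof}

\section{Characteristic zero}\label{sec:zero}

The goal of this section is to produce classes in the degrees that the cycles in
\ref{cycles} miss.

\begin{theorem}\label{thm:zero}
Assume $K$ is a field of characteristic zero and $S$ is not smooth.  For every
finite $S$-module $M\ne0$ and all sufficiently large $n$ one has
\[
\hch nM\ne0\quad\text{and}\quad\hcoh nM\ne0.
\]
\end{theorem}

We deduce it from a statement about differential operators.

\begin{proposition}\label{prop:weyl}
Let $(Q,\fm,k)$ be a local ring containing a coefficient field $k$ of
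characteristic zero, and let $y=y_1,\dots,y_e$ be variables, with $e\ge1$.  Let
$\lambda_1,\dots,\lambda_f\in Q[y]$ be linear forms with coefficients in $\fm$, and
let
\[
\theta_i=\sum_{j=1}^e b_{ij}\frac{\dd}{\dd y_j}\qquad(1\le i\le c,\ b_{ij}\in\fm)
\]
satisfy $\theta_i(\lambda_l)=0$ for all $i,l$.  Let $W\ne0$ be a finite $Q$-module
with $\dim W<c$, and set $T=W[y]/\sum_l\lambda_lW[y]$.

The first Koszul homology $\hh_1(\theta_1,\dots,\theta_c;T)$ is non-zero in every
sufficiently large degree in $y$.
\end{proposition}

\begin{chunk}\label{weyl}
Let $A$ be the Weyl algebra of differential operators on $k[y]$, graded by
$\deg y_j=1$ and $\deg\dd/\dd y_j=-1$.  It is a left and right noetherian domain, so
it has a two-sided division ring of fractions $\mathcal K$; see
\cite[Chapters 1, 2]{McR}.  The function $\rank N=\dim_{\mathcal K}(N\otimes_A\mathcal K)$
is additive on exact sequences of right $A$-modules.

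The ring $B=Q\otimes_kA$ is noetherian and $Q$ is central in it.  The Rees ring of
$\fm B$ is a quotient of a polynomial ring over $B$, so the Artin--Rees lemma holds
for the $\fm$-adic filtrations of finite right $B$-modules.  For such a module $N$
set
\[
\chi_N(n)=\rank(N/\fm^nN).
\]
Call $N$ \emph{negligible} if $\chi_N(1)=0$.  In that case $\chi_N(n)=0$ for all
$n$, since each $\fm^iN/\fm^{i+1}N$ is a quotient of a sum of copies of $N/\fm N$.
Quotients of negligible modules are negligible.  So are submodules, by Artin--Rees.
\end{chunk}

\begin{chunk}\label{operator}
A non-zero operator $p\in A$ does not annihilate $k[y]_j$ for $j\gg0$.

Indeed, $p(y^\alpha)=\sum_\beta q_\beta(\alpha)y^{\alpha+\beta}$ for finitely many
polynomials $q_\beta$, indexed by $\beta\in\mathbb Z^e$.  As $A$ acts faithfully,
$q_\beta(\alpha)\ne0$ for some $\beta$ and some $\alpha\in\mathbb N^e$.  Then
$q_\beta(\alpha+(t,0,\dots,0))\ne0$ for all but finitely many $t\in\mathbb N$.
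\end{chunk}

\begin{proof}[Proof of Proposition \emph{\ref{prop:weyl}}]
The $\lambda_l$ and $\theta_i$ are commuting elements of $\fm B$.  They act on
$W\otimes_kA$ from the left, by endomorphisms of right $B$-modules.  Set
\[
V=(W\otimes_kA)\Big/\sum_l\lambda_l(W\otimes_kA).
\]
This is a finite graded right $B$-module with $\theta_iV\subseteq\fm V$ and
$V\otimes_Ak[y]=T$.  For $0\le i\le c$ set
\[
V_i=V/(\theta_1V+\dots+\theta_iV)\quad\text{and}\quad
N_i=\hh_1(\theta_1,\dots,\theta_i;V).
\]

\emph{Step 1.  The module $N_c$ is not negligible.}

Suppose it is.  The long exact sequence of Koszul homology gives exact sequences
\[
0\longrightarrow N_{i-1}/\theta_iN_{i-1}\longrightarrow N_i\longrightarrow
\Ker(\theta_i\colon V_{i-1}\to V_{i-1})\longrightarrow0.
\]
The operator $\theta_i^n$ maps the Koszul cycles in $V^{i-1}$ to cycles in
$\fm^nV^{i-1}$, so by Artin--Rees $\theta_i$ is nilpotent on $N_{i-1}/\fm N_{i-1}$.
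If $N_i$ is negligible, then $\theta_i$ is also surjective on
$(N_{i-1}/\fm N_{i-1})\otimes_A\mathcal K$, and hence $N_{i-1}$ is negligible.  By
descending induction every $N_i$ is negligible.  Therefore so is the kernel of
$\theta_i$ on $V_{i-1}$, and $\theta_iV_{i-1}$ has the same function $\chi$ as
$V_{i-1}$.

By Artin--Rees there is an integer $s\ge1$ with
$\theta_iV_{i-1}\cap\fm^nV_{i-1}\subseteq\fm^{n-s}\theta_iV_{i-1}$ for all $i$ and
all $n\ge s$.  It follows that
\[
\chi_{V_i}(n)\le\chi_{V_{i-1}}(n)-\chi_{V_{i-1}}(n-s)\quad\text{for}\quad n\ge s.
\]
Since $V_c/\fm V_c=(W/\fm W)\otimes_kA$, one has $\chi_{V_c}(n)\ge1$ for $n\ge1$.
Summing the inequalities, for $i=c,\dots,1$ in turn, gives $\chi_V(n)\ge\epsilon n^c$
for some $\epsilon>0$ and all large $n$.  But $\chi_V(n)$ is at most the length of
$W/\fm^nW$, which grows like $n^{\dim W}$.  This contradicts $\dim W<c$.

\emph{Step 2.  Passage from $V$ to $T$.}

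Let $Z'\subseteq Z\subseteq V^c$ be the Koszul boundaries and cycles, so
$N_c=Z/Z'$.  By Step 1, some homogeneous $\zeta\in Z$ has non-zero image in
$(N_c/\fm N_c)\otimes_A\mathcal K$.  Choose $n$ with
$Z\cap\fm^nV^c\subseteq\fm Z$.  Then $N_c/\fm N_c$ is a quotient of the image of $Z$
in the finite $A$-module
\[
P=V^c/(Z'+\fm^nV^c),
\]
so $\zeta$ is non-zero in $P\otimes_A\mathcal K$.  Take a $\mathcal K$-linear
functional that does not vanish on $\zeta$, and multiply it on the left by a common
denominator of its values on generators of $P$.  The result is a map of right
$A$-modules $\rho\colon V^c\to A$ with $\rho(Z')=0$ and $\rho(\zeta)\ne0$.

The map $\rho\otimes_Ak[y]\colon T^c\to k[y]$ annihilates the Koszul boundaries.  For
$v\in k[y]_j$ the element $\zeta\otimes v\in T^c$ is a cycle of degree
$j+\deg\zeta$, and it is sent to $\rho(\zeta)(v)$.  By \ref{operator}, for each large
$j$ one can choose $v$ so that this is not zero.
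\end{proof}

\begin{chunk}\label{decomposition}
Assume $K$ is a field of characteristic zero and $S$ is not smooth.  Let $L$ be a
complex of finite free $S$-modules with $\dd(L)\subseteq\fm L$ that represents the
cotangent complex of $S$ over $K$.  Then $L_0$ has rank $c$, and $L_1\ne0$ by the
Jacobian criterion.  By Quillen's decomposition theorem, see \cite[\S8]{Qu} and
\cite{BF}, there is a homotopy equivalence
\[
X\simeq\bigoplus_{p\ge0}\Sym^p_S(\susp L),
\]
where $\Sym$ denotes graded symmetric powers.  Set $C^j=\Sym^{c+j}_S(\susp L)$.
\end{chunk}

\begin{lemma}\label{lem:slice}
The complex $C^j$ is zero in degrees less than $c+2j$.  If $W\ne0$ is a finite module
over the completion $\widehat S$, then
\[
\hh_{c+2j}(C^j\otimes_SW)\ne0\ne\hh_{c+2j+1}(C^j\otimes_SW)
\quad\text{for all}\quad j\gg0.
\]
\end{lemma}

\begin{proof}
Let $\{x_i\}$, $\{y_j\}$, $\{z_l\}$ be bases of $\susp L$ in degrees $1$, $2$, $3$.
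The $x_i$ are exterior variables and there are $c$ of them.  Hence $C^j$ starts in
degree $c+2j$, with the module $x_1\cdots x_cS[y]_j$.  As the differential vanishes
modulo $\fm$, the homology in that degree is not zero.

Write $\dd(y_j)=\sum_ib_{ij}x_i$ and $\dd(z_l)=\lambda_l$, and define $\theta_i$ and
$T$ as in Proposition \ref{prop:weyl}, with $Q=\widehat S$.  The equality $\dd^2=0$
gives $\theta_i(\lambda_l)=0$, and $\dim W\le\dim S\le h<c$ holds by \ref{fiber}.  So
the proposition applies.

Factoring out the $\lambda_l$ and all variables of degree at least $3$ gives a
surjection of complexes from $\Sym(\susp L)\otimes_SW$ onto
$\bigwedge(x_1,\dots,x_c)\otimes T$, with differential $\sum_ix_i\theta_i$.  The
latter is the Koszul complex of $\theta_1,\dots,\theta_c$ on $T$.  The image of
$C^j\otimes_SW$ is its strand
\[
\cdots\longrightarrow{\textstyle\bigwedge^{c-2}}\otimes T_{j+2}\longrightarrow
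{\textstyle\bigwedge^{c-1}}\otimes T_{j+1}\longrightarrow
{\textstyle\bigwedge^{c}}\otimes T_j\longrightarrow0.
\]
The term $\bigwedge^{c-1}\otimes T_{j+1}$ lies in degree $c+2j+1$, and by the
proposition the homology there is non-zero for $j\gg0$.

Let $N$ be the kernel of the map from $C^j\otimes_SW$ to this strand.  In degree
$c+2j$ it is spanned by the elements $x_1\cdots x_c\lambda_lw$ with
$w\in W[y]_{j-1}$.  Up to sign, these are the boundaries of the elements
$x_1\cdots x_cz_lw$ of $N$.  Thus $\hh_{c+2j}(N)=0$, and
$\hh_{c+2j+1}(C^j\otimes_SW)$ maps onto the homology of the strand.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{thm:zero}}]
For homology, apply Lemma \ref{lem:slice} to $W=\widehat M$ and use
\ref{decomposition}.

For cohomology, localize at a prime minimal among the non-smooth primes in
$\Supp M$.  We may then assume that each $\fp\ne\fm$ in $\Supp M$ is smooth.  At such
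a prime $L_\fp$ is homotopy equivalent to a free module of rank $h(\fp)<c$, so
$C^j_\fp$ is contractible for $j\ge0$.  The cohomology of $\Hom_S(C^j,M)$ therefore
has finite length in each degree, and this complex is isomorphic in the derived
category to $\Hom_S(C^j,\mathbf R\Gamma_\fm M)$.  We obtain a spectral sequence
\[
E_2^{a,b}=\hh^a\big(\Hom_S(C^j,\hh^b_\fm(M))\big)\Longrightarrow
\hh^{a+b}\big(\Hom_S(C^j,M)\big).
\]
Its terms vanish unless $a\ge c+2j$ and $b\ge g=\depth M$.  Hence
$E_2^{a,g}=E_\infty^{a,g}$ for $a=c+2j$ and for $a=c+2j+1$.

The module $\hh^g_\fm(M)$ is the Matlis dual of a finite $\widehat S$-module $W\ne0$,
so $E_2^{a,g}$ is the Matlis dual of $\hh_a(C^j\otimes_SW)$.  For $j\gg0$ it is
non-zero for both values of $a$, by Lemma \ref{lem:slice}.  It remains to note that
$\hh^n(\Hom_S(C^j,M))$ is a direct summand of $\hcoh nM$.
\end{proof}

\section{Criteria for smoothness}

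We now drop the assumption that $S$ is local, and assemble the preceding results.

\begin{proof}[Proof of the Main Theorem]
Condition (i) implies the others by \ref{smooth}.  Assume $S_\fq$ is not smooth, and
let $\mathcal Z$ be the set of non-smooth primes in $\Supp M$ contained in $\fq$.
Vanishing at $\fq$ implies vanishing at each $\fp\in\mathcal Z$.

Choose $\fp\in\mathcal Z$ for which $g'=\depth M_\fp$ is least.  Theorem
\ref{thm:window} applies to $M_\fp$, with $g'\le g$ and $r\le h(\fp)\le h$.  It shows
that the integers $n>r+g'$ with $\hcoh nM_\fq=0$ all have the same parity, and that
when $g=0$ there are no other such $n\ge0$.  So (ii) fails.  Corollary
\ref{cor:window} shows that (iii) fails.

Suppose the fiber at $\fq$ is Cohen--Macaulay and (iv) holds.  These hypotheses pass
to a minimal element of $\mathcal Z$, so we may assume $\mathcal Z=\{\fq\}$.  Let
$\mathcal I$ be an interval as in (iv).  By Corollary \ref{cor:window} it lies in
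$[r+1,r+g]$, so $g\ge\max\{2,d-1\}$.  In particular, $\Supp M_\fq$ contains smooth
primes, and $r=h$ by \ref{fiber}.  If $g=d-1$, then $\mathcal I=[h+1,h+d-1]$, which
contradicts Theorem \ref{thm:cm}(1).  If $g=d$, then $\mathcal I$ contains $h+d-1$,
which contradicts Theorem \ref{thm:cm}(2).

Finally, over a field of characteristic zero, (v$^*$) and (v$_*$) fail by Theorem
\ref{thm:zero}.
\end{proof}

The rings in the two examples below are classical.  They are the total spaces of
determinantal deformations of the coordinate axes and of the cone over a rational
normal curve; for the latter see \cite{Pi}.  We use the fact that the $2\times2$
minors of a generic $2\times n$ matrix define a Cohen--Macaulay domain of dimension
$n+1$.

\begin{example}\label{ex:axes}
Let $d\ge2$, let $a_1,\dots,a_d$ be distinct elements of a field $k$, and set
\[
K=k[t_1,\dots,t_d],\qquad
S=K[x_1,\dots,x_d]\Big/I_2
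\begin{pmatrix}x_1&\cdots&x_d\\ t_1+a_1x_1&\cdots&t_d+a_dx_d\end{pmatrix}.
\]
The matrix is generic, and its minors are $t_jx_i-t_ix_j+(a_j-a_i)x_ix_j$.  Thus
$S/(t)=k[x]/(x_ix_j\mid i\ne j)$ has dimension one.  It follows that $t_1,\dots,t_d$
is a homogeneous regular sequence, so $S$ is free over $K$.  At $\fq=(t,x)$ the fiber
is Cohen--Macaulay and singular, and $h=1$.

Set $I=(x)$ and $M=S/I=K$.  The module $M_\fq$ has depth and dimension $d$.  We claim
that
\[
\hcoh nM=0\quad\text{for}\quad 2\le n\le d-1\quad\text{and for}\quad n=d+1.
\]

Base change along $S\otimes_KS\to M\otimes_KS=S$ turns a free resolution of $S$ into
one of $M$, so $\hcoh nM\cong\Ext^n_S(K,K)$.  There is a spectral sequence
\[
\Ext^p_K(\Tor^S_q(K,K),K)\Longrightarrow\Ext^{p+q}_S(K,K).
\]
The row $q=0$ contributes only to degree $0$.  The module $\Tor^S_1(K,K)=I/I^2$ is
presented by the relations $t_jx_i=t_ix_j$, so it is isomorphic to the ideal $(t)$ of
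$K$.  Hence the row $q=1$ contributes only to degrees $1$ and $d$.

At a prime that contains $I$ but not $t_i$, the element $t_i+a_ix_i$ is a unit, so $I$
is generated by the non-zero-divisor $x_i$.  Therefore $\Tor^S_q(K,K)$ has finite
length for $q\ge2$.  These rows are concentrated in the column $p=d$ and contribute
only to degrees at least $d+2$.  This proves the claim.

Note that cohomology vanishes at both ends of the interval $[r+1,r+g]=[2,d+1]$ of
Corollary \ref{cor:window}.
\end{example}

\begin{example}\label{ex:cone}
Let $k$ be a field, let $m\ge4$, and set
\[
S=k[x_0,\dots,x_m,y_0,\dots,y_m]\Big/I_2
\begin{pmatrix}x_0&\cdots&x_m\\ y_0&\cdots&y_m\end{pmatrix},\qquad
K=k[t_1,\dots,t_m],
\]
where $t_i=y_i-x_{i-1}$.  The ring $S$ has dimension $m+2$, and $S/(t)$ is the cone
over the rational normal curve of degree $m+1$.  So $S$ is free over $K$ and is not
smooth at the vertex $\fq$.  Nevertheless,
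\[
\hcoh nS=0\quad\text{for}\quad 4\le n\le m=\dim S-2.
\]

To see this, set $U=\Spec S\setminus\{\fq\}$.  The common direction of the columns
defines a map $\pi\colon U\to\mathbb P^1$, which identifies $U$ with the complement of
the zero section in $\mathcal O(-1)^{m+1}$.  The $t_i$ define a map of bundles
$\mathcal O(-1)^{m+1}\to\mathcal O^m$.  Over $(u:v)$ it sends $(w_i)$ to
$(vw_i-uw_{i-1})$, so it is surjective.  Hence $U$ is smooth over $K$, and the relative
tangent bundle $\mathcal T$ is an extension of two line bundles pulled back from
$\mathbb P^1$.

As $R^i\pi_*\mathcal O_U=0$ for $0<i<m$, one has $\hh^a(U,\pi^*\mathcal L)=0$ for
$2\le a\le m-1$ and every line bundle $\mathcal L$ on $\mathbb P^1$.  Also,
$\hh^m(U,\mathcal O_U)=\hh^{m+1}_\fq(S)=0$.  Thus
$\hh^a(U,\bigwedge^b\mathcal T)=0$ whenever $4\le a+b\le m$.

Now $\hcoh *S$ is the cohomology of a complex $F$ of finite free $S$-modules in
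non-negative degrees, whose cohomology sheaves on $U$ are the $\bigwedge^b\mathcal T$.
So $\hh^n(U,F)=0$ for $4\le n\le m$.  Since $S_\fq$ has depth $m+2$, one has
$\hh^n(F)\cong\hh^n(U,F)$ for $n\le m$.
\end{example}

We close with what remains open.  When the fiber is not Cohen--Macaulay and $d\ge3$,
our results place the number of consecutive vanishing modules needed for smoothness
between $d-1$ and $d+1$, but do not determine it.  Conditions (v$^*$) and (v$_*$) do
not imply smoothness over general rings, as $\mathbb Z\to\mathbb Z[\sqrt2]$ shows
\cite[(5.3)]{AI}; we do not know whether they do over fields of positive
characteristic.  Nor do we know whether a single vanishing module suffices over a
field of characteristic zero.  For $\hcoh2S$ this includes the question of whether a
singular reduced curve can be rigid.

\end{document}
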